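\documentclass[10pt]{amsart}
\usepackage{amsthm, amssymb, hyperref, a4wide}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\NNN}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hA}{\mathbb A}
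\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[The inductive conditions for cyclic hyperfocal subgroups]{The inductive
Alperin--McKay--Navarro and blockwise Navarro Alperin weight conditions for blocks
with cyclic hyperfocal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Galois refinements of the inductive Alperin--McKay and blockwise Alperin
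weight conditions for all blocks with a cyclic hyperfocal subgroup, for every finite
group and every prime. This covers blocks with cyclic defect groups, nilpotent blocks
and, for odd primes, blocks with non-abelian metacyclic defect groups. The bijections
also preserve $p$-adic Schur indices. For arbitrary blocks we give a criterion that
reduces the Clifford-theoretic part of the inductive Alperin--McKay--Navarro condition
to a comparison modulo $p$ and an equality of two linear characters of the defect group.
\end{abstract}

\maketitle

\section{Introduction}

The Alperin--McKay and the blockwise Alperin weight conjectures predict that the numbers
of height zero characters and of irreducible Brauer characters in a $p$-block can be
computed locally. Sp\"ath \cite{SpAM,SpBAW} reduced them to the inductive Alperin--McKay
(AM) and blockwise Alperin weight (BAW) conditions on quasisimple groups. These ask for
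bijections that commute with automorphisms and preserve Clifford theory, including the
blocks lying above the characters. Koshitani and Sp\"ath \cite{KS} verified both
conditions for blocks with cyclic defect groups, and the second one for nilpotent blocks.
Since then the Alperin--McKay conjecture has been proved for $p=2$ \cite{Ruh}, and a proof
of the numerical blockwise weight conjecture has been announced \cite{OAI}. Neither result
is used here.

Navarro \cite{Nav} refined both conjectures by including the action of the group $\cH$ of
Galois automorphisms that act on the $p'$-roots of unity as a power of $\xi\mapsto\xi^p$.
Building on the $\cH$-triples of \cite{NSV}, the refinements have been reduced to the
inductive Alperin--McKay--Navarro (AMN) condition by Chen \cite{Chen}, and to the inductive
blockwise Navarro Alperin weight (BNAW) condition by Feng, Fu and Zhou \cite{FFZ}.
For cyclic defect groups, Galois-equivariant bijections are known \cite{Nav,KL}, and for
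Brauer characters they can be chosen to commute with automorphisms as well \cite{HL}.
The new inductive conditions require much more. In the cyclic case, \cite{Chen} verifies
the inductive AMN condition for simple groups $S$ with $|S|_p=p$ whose Schur multiplier and
outer automorphism group are trivial, and \cite{Zhou} treats the non-blockwise weight
condition for the Suzuki and Ree groups.

We remove these restrictions, and we replace the defect group by the hyperfocal subgroup.
The relation $\geq_b$ in the following statement is recalled in Definition~\ref{def_geb}.

\begin{thm}\label{thmA}
Let $N\lhd G$ be finite groups and let $b$ be a $p$-block of $N$ with defect group $P$ whose
hyperfocal subgroup is cyclic. Put $H=\NNN_G(P)$ and $M=\NNN_N(P)$, and let $b'$ be the
Brauer correspondent of $b$ in $M$. Then the weights of $b$ correspond to $\IBr(b')$, and
there are $(H\times\cH)_b$-equivariant bijections
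\[ \Irr_0(b)\longrightarrow\Irr_0(b')\quad\text{and}\quad\IBr(b)\longrightarrow\IBr(b'),
\qquad \chi\longmapsto\chi', \]
such that in both cases
\[ (G_{\chi^{\cH}},N,\chi)_{\cH}\geq_b(H_{\chi^{\cH}},M,\chi')_{\cH}. \]
For $\chi\in\Irr_0(b)$, the characters $\chi$ and $\chi'$ have the same field of values and the
same Schur index over $\QQ_p$, and
$\chi(1)_{p'}\equiv\pm|N:M|_{p'}\,\chi'(1)_{p'}\pmod p$.
\end{thm}

The last assertions are the refinements proposed by Turull \cite{TuSchur} and by Isaacs and
Navarro \cite{IN}. The hypothesis holds if $b$ is nilpotent, if $P$ is cyclic modulo $\Z(N)$,
and if $p$ is odd and $P$ is non-abelian metacyclic (see \cite{Wat} and \cite[Chapter 8]{Sam}).
It does not bound the rank or the nilpotency class of $P$. The proof does not use the
classification of finite simple groups.

\begin{thm}\label{thmB}
Let $S$ be a finite non-abelian simple group. The inductive AMN condition holds for every
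block with cyclic hyperfocal subgroup of the universal covering group of $S$, and the
inductive BNAW condition holds for every such block of its universal $p'$-covering group.
In particular these blocks satisfy the inductive AM and BAW conditions. If $S$ has cyclic
Sylow $p$-subgroups, then $S$ satisfies all four conditions at $p$.
\end{thm}

Blocks with cyclic hyperfocal subgroups were studied by Watanabe \cite{Wat}, who counted their
characters. Hu, Zhang and Zhou \cite{HZZ} showed that their hyperfocal subalgebras are derived
equivalent to the local ones, and described their characters. Our
Propositions~\ref{prop_IBr} and~\ref{prop_lattice} overlap with these results. We give direct
proofs because we have to control overgroups and Galois automorphisms. For nilpotent blocks, the
closest earlier result known to us is the Dade--Glauberman--Nagao correspondence of
\cite{ChenDGN}. As far as we know, even the original inductive AM and BAW conditions are new
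for the whole class of blocks in Theorem~\ref{thmB}.

One half of our argument needs no hypothesis on the block. To every height zero character $\chi$
we attach a linear character $\kappa(\chi)$ of the defect group (Definition~\ref{def_kappa}).
We write $\chi\sim\chi'$ if the Clifford theories of $\chi$ and $\chi'$ agree modulo $p$
(Definition~\ref{def_sim}).

\begin{thm}\label{thmC}
Let $b$ be an arbitrary block of $N\lhd G$, and define $H$, $M$ and $b'$ as above. Let
$\chi\in\Irr_0(b)$ and $\chi'\in\Irr_0(b')$ with $\kappa(\chi)=\kappa(\chi')$, or let
$\chi\in\IBr(b)$ and $\chi'\in\IBr(b')$. Assume that $\chi$ and $\chi'$ have the same stabilizer
in $H\times\cH$ and that $\chi\sim\chi'$ over the group $\Gamma_\chi$ of Section~\ref{sec_not}. Then
$(G_{\chi^{\cH}},N,\chi)_{\cH}\geq_b(H_{\chi^{\cH}},M,\chi')_{\cH}$. In the ordinary case
$\chi$ and $\chi'$ have the same Schur index over $\QQ_p$.
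\end{thm}

One would like to have the inductive conditions for all blocks. We do not prove this: both the
construction of the bijections and the verification of $\chi\sim\chi'$ use that the hyperfocal
subgroup is cyclic. We also make no claim about characters of positive height.

Section~\ref{sec_not} fixes the notation, and Section~\ref{sec_crit} contains the proof of
Theorem~\ref{thmC}. Nilpotent blocks are treated in Section~\ref{sec_nil}. In
Section~\ref{sec_recall} we collect the structure theory needed for the remaining blocks. Their
Brauer characters are the subject of Section~\ref{sec_BNAW}. In Section~\ref{sec_AMN} we deal
with ordinary characters and finish the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\section{Notation}\label{sec_not}

Our general references for blocks are \cite{Lin} and \cite{The}. Let $K$ be an algebraic closure of
$\QQ_p$, with valuation ring $\cO$, maximal ideal $\fp$ and residue field $k$, and let
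$\cG=\operatorname{Gal}(K/\QQ_p)$. We have $\cO^\times=k^\times\times(1+\fp)$ as $\cG$-modules.
In $k^\times$ there are unique $p$-th roots, and in $1+\fp$ there are unique $n$-th roots for
$p\nmid n$. We view $\QQ^{\rm ab}$ inside $K$. Every element of $\cH$ is then induced by an element
of $\cG$, and the two groups induce the same permutations of characters and blocks.

Modules are finitely generated. When we use source algebras, $\cO$ is tacitly replaced by a
sufficiently large $\cG$-stable complete discrete valuation ring with residue field $k$. We identify
an irreducible character with a simple module affording it, and a block with its idempotent over
$\cO$ or $k$. We write $\Lin(X)$ for the group of linear characters of $X$, and $\sHom$ for
homomorphisms modulo those that factor through a projective module.

Let $N\lhd G$. The group $G\times\cG$ acts semilinearly on $KG$, $\cO G$ and $kG$, and we identify $G$
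with $G\times 1$. An idempotent of $kN$ fixed by an open subgroup lifts to an idempotent of
$\cO N$ fixed by that subgroup. Indeed, by the normal basis theorem, the group ring of $N$ over a
finite unramified extension of $\mathbb Z_p$ is a permutation module, so fixed points lift.

Throughout, $b$ is a block of $N$ with maximal Brauer pair $(P,e_P)$ and fusion system $\cF$. For
$Q\leq P$ let $(Q,e_Q)$ be the Brauer pair contained in $(P,e_P)$. We put
\[ H=\NNN_G(P),\quad M=\NNN_N(P),\quad I=\NNN_N(P,e_P),\quad L=P\Cent_N(P), \]
and we let $b'$ be the Brauer correspondent of $b$ in $M$. Let $\Gamma$ be the stabilizer of $(P,e_P)$ in
$G\times\cG$. Then $(H\times\cG)_b=M\Gamma$ and $M\cap\Gamma=I$. Let $\theta$ be the simple
$kLe_P$-module. It is $\Gamma$-stable, and $\theta(1)_p=|I:P|_p$. The objects $e_P$, $I$, $L$, $\Gamma$ and
$\theta$ do not change if $(G,N,b)$ is replaced by $(H,M,b')$.

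For $u\in P$, an idempotent $y\in(\cO N)^{\langle u\rangle}$ and $\chi\in\Irr(N)$ we have
\begin{equation}\label{eq_dec}
\chi(uy)=\sum_{\varphi\in\IBr(\Cent_N(u))}m_\varphi\,d^u_{\chi\varphi},
\end{equation}
where $m_\varphi$ is the rank of $\Br_{\langle u\rangle}(y)$ on $\varphi$, see \cite[\S43]{The}.
Let $\eta\in\Lin(P)$ be $\cF$-stable and $\chi\in\Irr(b)$. The character $\chi*\eta\in\Irr(b)$ of Brou\'e and Puig
\cite{BP} has generalized decomposition numbers $\eta(u)d^u_{\chi\varphi}$ for $u\in P$ and
$\varphi\in\IBr(e_{\langle u\rangle})$.

Let $i$ and $i'$ be source idempotents of $b$ and $b'$ associated with $(P,e_P)$. The next fact is
well known.

\begin{lem}\label{lem_deg}
There is $c\in k^\times$ such that, modulo $\fp$,
\[ \chi(1)/|N:P|\equiv c\,\chi(i)\quad\text{and}\quad\chi'(1)/|M:P|\equiv c\,\chi'(i') \]
for all $\chi\in\Irr(b)$ and $\chi'\in\Irr(b')$. In particular $\chi$ has height zero if and only if
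$p\nmid\chi(i)$.
\end{lem}

\begin{proof}
Write $b=\Tr_P^N(a)$ with $a\in(\cO Nb)^P$, so that $\chi(1)=|N:P|\chi(a)$. Modulo $\fp$, the trace form
$\chi$ on $(\cO Nb)^P$ vanishes on the radical and on $\ker\Br_P$, and it has the same value on all source
idempotents. So $\chi(a)\equiv c\chi(i)$, where $c$ is the sum of the traces of $\Br_P(a)$ on the simple
$k\Cent_N(P)b'$-modules. Since $\Tr_P^M(\Br_P(a))=b'$, the same computation for $b'$ gives the same
constant. It is non-zero because $\Irr_0(b)\neq\emptyset$.
\end{proof}

\section{A criterion for the inductive conditions}\label{sec_crit}

In this section $b$ is arbitrary. We recall the relation between $\cH$-triples from
\cite[Definition 1.5]{NSV}, \cite{Chen} and \cite{FFZ}. Its group-theoretic requirements hold in our
situation by the Frattini argument, so we omit them.

\begin{defi}\label{def_geb}
Let $\chi$ in $b$ and $\chi'$ in $b'$ be irreducible characters, both ordinary or both Brauer, with the same
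stabilizer in $H\times\cH$. Let $G_{\chi^\cH}$ be the stabilizer of the $\cH$-orbit of $\chi$. We write
$(G_{\chi^{\cH}},N,\chi)_{\cH}\geq_b(H_{\chi^{\cH}},M,\chi')_{\cH}$ if there are projective representations
$\cP$ of $G_\chi$ and $\cP'$ of $H_\chi$ associated with $\chi$ and $\chi'$, over $\QQ^{\rm ab}$ or $k$
respectively, with the following properties.
\begin{enumerate}
\item[(i)] Their factor sets take values in roots of unity and agree on $H_\chi$.
\item[(ii)] For $c\in\Cent_G(N)$, the matrices $\cP(c)$ and $\cP'(c)$ are given by the same scalar.
\item[(iii)] For $(h,\sigma)\in(H\times\cH)_\chi$, let $\mu$ be the function on $G_\chi/N$ such that
$x\mapsto\sigma(\cP(h^{-1}xh))$ is similar to $\mu\cP$, and define $\mu'$ likewise. Then $\mu$ and $\mu'$
agree on $H_\chi$.
\item[(iv)] Let $N\leq J\leq G_\chi$ and let $\cQ$ be a projective representation of $J/N$. If
$\cQ\otimes\cP_J$ affords an irreducible character $\psi$, and $\cQ\otimes\cP'_{J\cap H}$ affords $\psi'$,
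then $\bl(\psi')^J=\bl(\psi)$.
\end{enumerate}
\end{defi}

We encode these data in a group extension, in the spirit of Dade's Clifford extensions \cite{DadeBE}.
Let $X\leq N$, let $V$ be an indecomposable module for $KX$ or $kX$, and let $\Delta$ be an open subgroup of
$G\times\cG$ that stabilizes $X$ and the isomorphism class of $V$. An \emph{intertwiner} over
$\gamma=(g,\sigma)\in\Delta$ is a $\sigma$-semilinear bijection $T$ of $V$ with $T(xv)=gxg^{-1}T(v)$ for
$x\in X$ and $v\in V$.

Over $k$, let $\cE(V)=\ov\cE(V)$ be the group of all pairs $(\gamma,T)$ modulo $1+J(\End_X(V))$. It is an
extension of $\Delta$ by $k^\times$. Over $K$, let $\cE(V)$ be the group of pairs $(\gamma,T)$ such that the matrix
of $T$ has determinant in $\cO^\times$, a condition that is independent of the basis. It is an extension
of $\Delta$ by $\cO^\times$, and we put $\ov\cE(V)=\cE(V)/(1+\fp)$.

As $V$ is defined over a finite extension, a small open subgroup of $\cG$ lifts to $\cE(V)$ by acting on
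coordinates. This makes $\cE(V)$ a topological group. All maps constructed below are continuous, because
each involves only finitely many modules, idempotents and basis vectors. Over $K$, the group $\cE(V)$
stabilizes an $\cO X$-lattice in $V$, since a subgroup of finite index does.

Let $\cU$ be the group of pairs $(u,a)\in\Cent_G(P)_b\times(kNb)^\times$ such that $u$ and $a$ induce the same
automorphism of $kNb$. Then $P$ fixes $a$, and for $Q\leq P$ we put $a_Q=\Br_Q(a)e_Q$. As $a^{-1}u$ commutes with
$N$, its image under $\Br_Q$ commutes with $\NNN_N(Q)$. Hence $u$ fixes $e_Q$, so that $u\in\Gamma$, and $u$ and
$a_Q$ induce the same automorphism of $k\NNN_N(Q,e_Q)e_Q$.

\begin{defi}\label{def_sim}
Let $\Delta\leq\Gamma$ contain $L$ and the image of $\cU$. Suppose that $V$ lies in $b$, in $b'$, or in the block
$e_Q$ of a group $X$ with $P\Cent_N(Q)\leq X\leq\NNN_N(Q,e_Q)$. The \emph{marks} of $\ov\cE(V)$ are the following
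elements.
\begin{enumerate}
\item[(a)] For $x\in I\cap X\cap\Delta$, the pair consisting of $x$ and its action on $V$.
\item[(b)] For $(u,a)\in\cU$, the pair consisting of $u$ and the action of $a$, $\Br_P(a)$ or $a_Q$ on $V$, in the
three cases respectively.
\end{enumerate}
Over $K$, we use in (b) a lift to $\cO$ that still induces the same automorphism as $u$. It is obtained by lifting
$a^{-1}u$, or its Brauer image, as a combination of orbit sums, and the resulting element of $\ov\cE(V)$ does
not depend on the choice. We write $V_1\sim V_2$ \emph{over $\Delta$} if there is an isomorphism
$\ov\cE(V_1)\to\ov\cE(V_2)$ of extensions of $\Delta$ by $k^\times$ that preserves all marks defined on both sides.
\end{defi}

The pair $(u,\Br_P(a))$ belongs to the group $\cU$ of $(H,M,b')$, and it gives the same element $a_P$ as $(u,a)$.
So we may compare characters of $b$ and $b'$ by comparing each of them with $\theta$ or with an extension of $\theta$.

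A \emph{link} between $V_1$ and $V_2$ is a finite-dimensional $k$-space with a semilinear action of the fibre product
$\cD=\ov\cE(V_1)\times_\Delta\ov\cE(V_2)$, such that $(\alpha,\beta)\in k^\times\times k^\times$ acts as
$\alpha/\beta$ and pairs of corresponding marks act trivially.

\begin{lem}\label{lem_link}
\begin{enumerate}
\item[(a)] If the greatest common divisor of the dimensions of the links is a power of $p$, then $V_1\sim V_2$.
\item[(b)] If $\chi\in\Irr(b)$ and $\varphi\in\IBr(b)$ are $\Delta$-stable, then there is a link between them whose
dimension is the decomposition number $d_{\chi\varphi}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A suitable tensor product of top exterior powers of links and their duals is a line on which $(\alpha,\beta)$
acts as $(\alpha/\beta)^{p^s}$ for some $s$. The action on a basis vector is a crossed homomorphism $\cD\to k^\times$.
Let $r$ be its $p^s$-th root. The subgroup on which $r=1$ is the graph of the required isomorphism.

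(b) Reduce an $\cE(\chi)$-stable lattice modulo $\fp$, let $Y$ be the direct sum of its socle layers, and take
$\Hom_N(\varphi,Y)$.
\end{proof}

We turn to the $p$-part of the extensions.

\begin{lem}\label{lem_f}
There is an idempotent $f\in(\cO Nb)^\Gamma$ with $\Br_P(f)=e_P$ and $\Br_Q(f)e_Q=\Br_Q(f)$ for all $Q\leq P$.
\end{lem}

\begin{proof}
It suffices to work over $k$. The ring $(kN)^\Gamma$ is finite, and $\Br_P$ maps $e_P(kN)^\Gamma e_P$ into the local
ring $\Z(k\Cent_N(P)e_P)$. So $(kN)^\Gamma$ has a primitive idempotent $f$ with $\Br_P(f)=e_P$.

Let $Q<P$, and assume the assertion for all larger subgroups. The idempotent $y=\Br_Q(f)(1-e_Q)$ is fixed by
$\Gamma_Q$, and $\Br_{Q'}(y)=0$ for $Q<Q'\leq\NNN_P(Q)$. Hence $\Cent_P(g)=Q$ for every $g$ in the support of $y$.
Therefore $\wt y=\sum_{\gamma\in\Gamma/\Gamma_Q}{}^\gamma y$ satisfies $\Br_Q(\wt y)=y$ and $\Br_P(\wt y)=0$. Thus
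$f\wt yf$ is a non-unit of the finite local ring $f(kN)^\Gamma f$, and so it is nilpotent. Its image under $\Br_Q$ is
$y$, whence $y=0$. The case $Q=1$ gives $fb=f$.
\end{proof}

Fix $f$, and let $j_0$ be a primitive idempotent of $\cO\Cent_N(P)e_P$. It commutes with $f$ and $P$. For
$\chi\in\Irr(b)$, let $\rho_\chi$ be the character $u\mapsto\chi(ufj_0)$ of $P$. It does not depend on $j_0$. The
idempotent $fj_0$ is the sum of a source idempotent and an idempotent in $\ker\Br_P$, so
$\rho_\chi(1)\equiv\chi(i)\pmod p$.

\begin{defi}\label{def_kappa}
For $\chi\in\Irr_0(b)$, let $\kappa(\chi)$ be the unique element of $\Lin(P)$ whose $\rho_\chi(1)$-th power is
$\det\rho_\chi$. We define $\kappa$ on $\Irr_0(b')$ in the same way, using an idempotent $f'$ for $b'$.
\end{defi}

The map $\kappa$ is $\Gamma$-equivariant. If $\eta\in\Lin(P)$ is $\cF$-stable, then \eqref{eq_dec} and
Lemma~\ref{lem_f} give $\rho_{\chi*\eta}=\eta\rho_\chi$. Hence
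\begin{equation}\label{eq_kappa}
\kappa(\chi*\eta)=\kappa(\chi)\eta .
\end{equation}

\begin{prop}\label{prop_p}
Let $\chi\in\Irr_0(b)$ and $\chi'\in\Irr_0(b')$ with $\kappa(\chi)=\kappa(\chi')$, and let
$\Delta=\Gamma_\chi\cap\Gamma_{\chi'}$. Then there is a crossed homomorphism
\[ r\colon\cD=\cE(\chi)\times_\Delta\cE(\chi')\longrightarrow1+\fp \]
that maps $(\alpha,\beta)\in\cO^\times\times\cO^\times$ to the component of $\alpha/\beta$ in $1+\fp$, and that is trivial
on the normal subgroup $\cD_0$ generated by the pairs of actions of the elements of $I$ and by the pairs
$((c,1),(c,1))$ with $c\in\Cent_G(N)$.
\end{prop}

\begin{proof}
Let $\cS=k\Cent_N(P)e_P$, and write $\theta(j)$ for the rank on $\theta$ of an idempotent $j\in\cS$. We first find an
idempotent $j$ such that
\begin{equation}\label{eq_j}
p\nmid\theta(j)\qquad\text{and}\qquad p\nmid|\Delta:\Delta_jI| .
\end{equation}
Let $\Delta^0$ be the kernel of the action of $\Delta$ on $k$, and let $H^0$ be its image in $G$. Then $H^0\cap N=I$, and
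$\cS$ is a primitive $H^0$-algebra. Since $e_P$ is a block of $I$ with normal defect group $P$, every $p$-subgroup
$Q\leq H^0$ with $\Br_Q(e_P)\neq0$ satisfies $Q\cap I\leq P$. So
\begin{equation}\label{eq_Q}
|Q|\leq|P|\,|H^0:I|_p .
\end{equation}
Let $\Sigma$ be a Sylow $p$-subgroup of $H^0$. By Puig's form of Green's indecomposability theorem \cite[\S23]{The}, $e_P$
is an orthogonal sum of idempotents $\Tr_Q^\Sigma(j)$, where $j$ is primitive in $\cS^Q$, $\Br_Q(j)\neq0$, and the
$|\Sigma:Q|$ conjugates of $j$ are orthogonal. So $\theta(1)=\sum|\Sigma:Q|\theta(j)$. By \eqref{eq_Q}, each
$|\Sigma:Q|$ is divisible by $|I:P|_p=\theta(1)_p$. Hence for some term $p\nmid\theta(j)$ and equality holds in
\eqref{eq_Q}. Then $p\nmid|H^0:QI|$, and the point $\epsilon$ containing $j$ gives a maximal local pointed group
$Q_\epsilon$ on $\cS$.

The group $\Delta/\Delta^0$ is topologically generated by an element $\gamma$ that acts on $k$ as a positive power of the
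Frobenius map. The maximal local pointed groups on $\cS$ are $H^0$-conjugate \cite[\S18]{The}, so we can choose $\gamma$ to
fix $Q_\epsilon$. Then $\gamma$ acts as a Frobenius endomorphism on the connected algebraic group $(\cS^Q)^\times$, which is
transitive on $\epsilon$. By Lang's theorem we may assume that $\gamma$ fixes $j$. Now $\Delta=\Delta_j\Delta^0$, and
\eqref{eq_j} follows.

Note that $P$ is a Sylow $p$-subgroup of $I_j$. Otherwise $\Br_{P_1}(j)=0$ for a $p$-group $P<P_1\leq I_j$, and the
decomposition theorem just used gives $p\mid\theta(j)$.

Lift $j$ to a $\Delta_j$-fixed idempotent of $\cO\Cent_N(P)e_P$, again called $j$. It is a sum of $\theta(j)$ conjugates of
$j_0$. Let $V$ and $V'$ afford $\chi$ and $\chi'$. The spaces $jfV$ and $jf'V'$ have dimensions $n$ and $n'$ prime to $p$, and
$P$ acts on them with determinants $\kappa(\chi)^n$ and $\kappa(\chi')^{n'}$. The preimage $\cD_j$ of $\Delta_j$ in $\cD$ acts
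semilinearly on the line
\[ (\det jfV)^{\otimes n'}\otimes(\det jf'V')^{\otimes(-n)}, \]
and it stabilizes a lattice there. The action on a basis vector, followed by the projection $\cO^\times\to1+\fp$, is a crossed
homomorphism $r_0\colon\cD_j\to1+\fp$. It is trivial on the pairs coming from $\Cent_G(N)$, and on those coming from $P$ because
$\kappa(\chi)=\kappa(\chi')$. As $1+\fp$ has no $p'$-torsion, it is trivial on those coming from $I_j$, and so on
$\cD_j\cap\cD_0$.

Thus $r_0$ is defined on $\cD_j\cD_0/\cD_0$, whose index $m$ in $\cD/\cD_0$ is prime to $p$. Its corestriction to $\cD/\cD_0$ maps
$(\alpha,\beta)$ to the component of $(\alpha/\beta)^{nn'm}$. Let $r$ be the $nn'm$-th root of the corestriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
In the ordinary case, the relation $\chi\sim\chi'$ gives a crossed homomorphism $\cD\to k^\times$, and we multiply it by the one
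from Proposition~\ref{prop_p}. The subgroup on which the product is $1$ is the graph of an isomorphism
$\iota\colon\cE(\chi)\to\cE(\chi')$ of extensions of $\Gamma_\chi$. It preserves the actions of the elements of $I$ and the
elements $(c,1)$ for $c\in\Cent_G(N)$; for the $k^\times$-component note that $(c,b)\in\cU$. It preserves the marks from $\cU$
modulo $1+\fp$. For Brauer characters, $\iota$ is given by the hypothesis.

Since $M\cap\Gamma_\chi=I$, we can extend $\iota$ to the extensions of $M\Gamma_\chi=(H\times\cG)_\chi$ by matching the actions of
the elements of $M$. In the ordinary case, the two extensions of $\cG_\chi$ represent the classes of the simple components of
$\QQ_pN$ and $\QQ_pM$ belonging to $\chi$ and $\chi'$ in the Brauer group of $\QQ_p(\chi)$. So the Schur indices agree.

Choose $\cP$ with factor set in roots of unity, and with entries in $\QQ^{\rm ab}$ in the ordinary case \cite[\S1]{NSV}. Define
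$\cP'$ by $(h,\cP'(h))=\iota(h,\cP(h))$ for $h\in H_\chi$. Then (i) and (ii) of Definition~\ref{def_geb} hold. In the ordinary case
$\cP'$ lifts to a representation of a finite group, so it has entries in $\QQ^{\rm ab}$ in a suitable basis. If $T$ is an intertwiner
over $(h,\sigma)$, then $\mu$ is determined by the relation $T\cP(h^{-1}xh)T^{-1}=\mu(x)\cP(x)$ in $\cE(\chi)$. This gives (iii).

For (iv) we argue as in \cite[Theorem 4.4]{NS}. Let $z$ be the sum of an $N$-conjugation orbit in a coset $Ng\subseteq G_\chi$, or a
sum of such orbit sums in one coset. Write $z'$ for the part of $z$ supported on $\Cent_G(P)$. Then $\cP(z)$ and $\cP'(z')$ are
scalars, and we claim that they agree modulo $\fp$.

If $zb$ is a unit of $kG_\chi b$, then $z'\neq0$. So $Ng$ contains an element $u\in\Cent_G(P)$, and $(u,a)\in\cU$ for $a=u(zb)^{-1}$.
Now $(u,\cP(u))$ is $\cP(z)$ times the mark of $(u,a)$, and $(u,\cP'(u))$ is $\cP'(z')$ times the corresponding mark. The claim follows.
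If $zb$ is not a unit, then $z^{|G:N|}\in\Z(kN)$ is annihilated by the central character of $b$. Its Brauer image is then annihilated by
the central character of $b'$, and both scalars vanish modulo $\fp$.

Finally let $s$ be a class sum of $J$, and split it according to the cosets of $N$. The claim shows that the central character of
$\bl(\psi)$ at $s$ equals that of $\bl(\psi')$ at $\Br_P(s)$. As $J\cap H=\NNN_J(P)$, this means that $\bl(\psi')^J=\bl(\psi)$.
\end{proof}

\section{The inductive conditions for nilpotent blocks}\label{sec_nil}

For indecomposable $W$, we call the quotient of $\Hom(W,V)$ by the non-split maps the \emph{multiplicity space} of $W$ in $V$.
If $W$ is an endo-permutation $kP$-module, then the Brauer quotient $\End_k(W)(Q)$ is zero or a matrix algebra for each $Q\leq P$.
So $W$ has at most one isomorphism class of indecomposable summands with vertex $P$, called its \emph{cap}, and $\End_k(W)(P)$ is the
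endomorphism algebra of the multiplicity space of the cap \cite{DadeEP}.

The next lemma is the splitting theorem of Dade and Puig \cite{PuigSplit}; compare \cite{TuGl} for the Galois action. We prove it in
the form that we need. The definition of $\cE(W)$ applies verbatim to groups of automorphisms.

\begin{lem}\label{lem_split}
Let $W$ be an indecomposable endo-permutation $kP$-module with vertex $P$, and let $\Theta$ be its stabilizer in $\Aut(P)\times\cG$.
Then the extension $\cE(W)$ of $\Theta$ splits.
\end{lem}

\begin{proof}
It suffices to find a line with a semilinear action of the intertwiners of $W$, compatible with the scalars. Indeed,
$1+J(\End_P(W))$ acts trivially on the lines below, and the stabilizer of a basis vector is a complement to $k^\times$.

Let $P$ be elementary abelian, and let $\Omega_Q$ be the augmentation ideal of $k[P/Q]$ for $Q<P$. By Dade's classification
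\cite{DadeEP}, $W$ is the cap of $\wt W=\bigotimes_{Q<P}\Omega_Q^{\otimes n_Q}$, where negative exponents refer to duals. The integers
$n_Q$ are unique if we require $n_Q\in\{0,1\}$ when $|P/Q|=p>2$, and $n_Q=0$ when $|P/Q|=2$. So they are constant on $\Theta$-orbits,
and $\Theta$ acts on $\wt W$ by intertwiners that permute the tensor factors. As $\End_k(\Omega_Q)(P)=k$ for each $Q$, we have
$\End_k(\wt W)(P)=k$. So the multiplicity space of $W$ in $\wt W$ is a line, and its dual is as required.

Otherwise let $Q=\Phi(P)$, and let $W_1$ be the cap of $\Res_QW$. By induction there is a homomorphism $\gamma\mapsto t_\gamma$ from
$\Theta$ to $\cE(W_1)$. An intertwiner $(\gamma,T)$ of $W$ acts on the multiplicity space $Y$ of $W_1$ in $\Res_QW$ by
$\phi\mapsto T\phi t_\gamma^{-1}$. In particular $P$ acts on $Y$. Here $Q$ acts by scalars, hence trivially. We have
$\End_k(Y)\cong\End_k(W)(Q)$ as $P/Q$-algebras. So $Y$ is an endo-permutation $k[P/Q]$-module with
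$\End_k(Y)(P/Q)=\End_k(W)(P)=k$. Its cap $W_2$ is $\Theta$-stable and has multiplicity one. Using a splitting for $W_2$, which exists
by induction, we let the intertwiners of $W$ act on the multiplicity space of $W_2$ in $Y$. This is the required line.
\end{proof}

Let $Q\leq\Z(P)$ be $\Gamma$-stable, let $C=\Cent_N(Q)$, and assume that the block $e_Q$ of $C$ is nilpotent. Its defect group is $P$.
Let $j$ be a source idempotent of $e_Q$ associated with $(P,e_P)$. By Puig's theorem \cite{PuigNil},
\begin{equation}\label{eq_nil}
j\cO Cj\cong\End_\cO(W)\otimes\cO P
\end{equation}
as interior $P$-algebras, where $W$ is an indecomposable endo-permutation lattice with vertex $P$ and determinant $1$. Let $\omega$ be
the character of $W$. Then $\omega(1)\equiv\pm1\pmod p$, so $\omega$ has no zeros.

The block $e_Q$ has a unique simple module $\varphi_0$, and $j\varphi_0\cong\ov W:=k\otimes W$. For $\nu\in\Irr(P)$ let
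$\xi_\nu\in\Irr(e_Q)$ correspond to $W\otimes\nu$. Its decomposition number is $\nu(1)$. The source idempotent is unique up to conjugacy,
and $\xi_1$ is the only height zero character for which $P$ has determinant $1$ on the image of $j$. Hence $\ov W$ and $\omega$ are
$\Gamma$-stable, and $\nu\mapsto\xi_\nu$ is $\Gamma$-equivariant.

\begin{prop}\label{prop_nil}
In this situation $\varphi_0\sim\theta$ over $\Gamma$.
\end{prop}

\begin{proof}
Let $Y$ be the multiplicity space of $\ov W$ in $\Res_P\varphi_0$. The algebra $(kC)^P$ acts on $Y$ through $\Br_P$, because $\ov W$ has
vertex $P$. The idempotent $e_Pe_Q$ is a sum of $\theta(1)$ conjugates of $j$ and of idempotents in $\ker\Br_P$. So $e_PY$ has dimension
$\theta(1)$, and $e_PY\cong\theta$ as a $k\Cent_N(P)$-module.

Pull back a splitting from Lemma~\ref{lem_split} along $\Gamma\to\Aut(P)\times\cG$, and call it $t$. Then $(\gamma,T)\in\cE(\varphi_0)$ acts
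on $e_PY$ by $\phi\mapsto T\phi t_\gamma^{-1}$. This is an intertwiner of $\theta$, so we obtain an isomorphism
$\cE(\varphi_0)\to\cE(\theta)$. We have $t_\gamma=1$ for $\gamma\in\Cent_G(P)$. Hence the marks from $\Cent_N(P)$ are preserved, and the mark
$a_Q$ is mapped to $\Br_P(a_Q)e_P=a_P$. The marks from $P$ are preserved because an element of $P$ has only one lift of $p$-power order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for nilpotent blocks]
The block $b'$ is nilpotent as well, and all weights of $b$ belong to $P$. Take $Q=1$ above. By Proposition~\ref{prop_nil}, the Brauer
characters $\varphi$ of $b$ and $\varphi'$ of $b'$ satisfy $\varphi\sim\theta\sim\varphi'$.

There are $|\Lin(P)|$ characters in $\Irr_0(b)$, so \eqref{eq_kappa} shows that $\kappa\colon\Irr_0(b)\to\Lin(P)$ is bijective. The same holds
for $b'$, and we define $\chi\mapsto\chi'$ by $\kappa(\chi)=\kappa(\chi')$. This bijection is $\Gamma$-equivariant, hence
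$M\Gamma$-equivariant. Height zero characters have decomposition number $1$, so $\chi\sim\varphi\sim\varphi'\sim\chi'$ over $\Gamma_\chi$ by
Lemma~\ref{lem_link}. Now Theorem~\ref{thmC} applies. The congruence follows from Lemma~\ref{lem_deg}, since $\chi(i)$ and $\chi'(i')$ are
both $\pm1$ modulo $p$.
\end{proof}

\section{Blocks with cyclic hyperfocal subgroups -- Recall}\label{sec_recall}

The hyperfocal subgroup $D$ of $b$ is generated by the groups $[Q,\alpha]$, where $Q\leq P$ and $\alpha$ is a $p'$-element of
$\Aut_\cF(Q)$. It is trivial exactly if $b$ is nilpotent. From now on $D$ is cyclic and non-trivial. Let $Z$ be its subgroup of order $p$,
so that $Z\leq\Z(P)$. Put
\[ \ov P=P/D,\qquad C=\Cent_N(Z),\qquad N_1=\NNN_N(Z,e_Z). \]
Let $E\cong I/L$ be a complement to the inner automorphisms in $\Aut_\cF(P)$, and let $e=|E|$. The following is due to Watanabe \cite{Wat}.

\begin{lem}\label{lem_fusion}
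The group $E$ acts faithfully on $Z$, so $1<e$ divides $p-1$. We have $\cF=\cF_P(P\rtimes E)$, $D=[P,E]$ and $P=D\rtimes\Cent_P(E)$. The block
$e_Z$ of $C$ is nilpotent, $N_1=CI$ and $C\cap I=L$. Up to conjugacy, the weights of $b$ are given by $\IBr(b')$.
\end{lem}

\begin{proof}
For $Q\leq P$, the group $Q_0=[Q,\operatorname{O}^p(\Aut_\cF(Q))]$ lies in $D$. A $p'$-element of $\Aut_\cF(Q)$ that centralizes
$\Omega_1(Q_0)$ centralizes $Q_0$ and $Q/Q_0$, so it is trivial. Hence $\Aut_\cF(Q)$ has a normal Sylow $p$-subgroup, and $P$ is the only
centric radical subgroup of $\cF$. This gives the assertion on weights and, by Alperin's fusion theorem, the one on $\cF$. The case $Q=P$
shows that $E$ is faithful on $Z$. The rest follows by coprime action and from $\Cent_{P\rtimes E}(Z)=P$.
\end{proof}

In particular $b'$ has the same fusion system as $b$. We use the notation $j$, $W$, $\omega$, $\varphi_0$ and $\xi_\nu$ of
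Section~\ref{sec_nil} for $Q=Z$. We need two structure theorems.

First, by the theorem of K\"ulshammer and Puig on extensions of nilpotent blocks \cite[1.8, 1.12]{KP}, the isomorphism \eqref{eq_nil} extends to
\[ j\cO N_1j\cong\End_\cO(W)\otimes\cO[P\rtimes E]. \]
No cocycle occurs, because $E$ is cyclic. So $\cO N_1e_Z$ is Morita equivalent to $\cO[PE]$, compatibly with induction from $C$ and from $P$.

Since $\Br_Z$ maps $(\cO N)^P$ onto $(kC)^P$, we can choose the source idempotent $i$ of $b$ such that $j=i+i_0$ is an orthogonal decomposition in
$(\cO N)^P$ with $\Br_Z(i_0)=0$. We identify $\cO Nb$-modules with modules for $A=i\cO Ni$. The second theorem is due to Puig
\cite[Theorem 1.8]{PuigHyp}: there is a $P$-stable unitary subalgebra $\hA$ of $A$, containing $Di$, such that
\[ A=\bigoplus_{u\in\Cent_P(E)}\hA u . \]
The algebra $K\hA$ is semisimple, and $k\hA$ is self-injective. We never require $\hA$ to be $\Gamma$-stable. Instead we use the following
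categories, which are $\Gamma$-stable by their definition. Let $\cC$ and $\cC_1$ consist of the direct summands of the modules
\[ \cO Ni\otimes_{\cO D}V\qquad\text{and}\qquad\cO N_1j\otimes_{\cO D}V \]
respectively. Here $V$ runs either over the $\cO D$-lattices or over the $kD$-modules. We write $\Ind$ for induction from $N_1$ to $N$.

\begin{lem}\label{lem_Green}
\begin{enumerate}
\item[(a)] The indecomposable objects of $\cC$ are the modules $A\otimes_\hA S$ with $S$ indecomposable. Those of $\cC_1$ correspond to the modules
$\Ind_{DE}^{PE}Y$ with $Y$ indecomposable.
\item[(b)] For $V\in\cC_1$ we have $e_Z\Res_{N_1}\Ind V=V\oplus V''$, where $\Res_DV''$ is projective.
\item[(c)] Modulo projective modules, $\Ind$ is an equivalence from $\cC_1$ to $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Green's indecomposability theorem holds for crossed products with $p$-groups. So the modules listed are indecomposable, and every summand of
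$A\otimes_DV=A\otimes_\hA(\hA\otimes_DV)$ is induced from $\hA$. Conversely, every $A$-module $V$ is a summand of $A\otimes_PV$. For
$V=A\otimes_\hA S$ the latter is $A\otimes_DS$.

The module $\cO N_1j\otimes_DV$ corresponds to $\Ind_D^{PE}(W^*\otimes V)$. As $W$ has rank prime to $p$, every $V$ is a summand of
$W^*\otimes W\otimes V$. So $\cC_1$ corresponds to the relatively $D$-projective modules, and Green's theorem applies again.

(b) We use the Mackey formula. The terms for $g\in\NNN_N(Z)\setminus N_1$ are annihilated by $e_Z$. The terms for $g\notin\NNN_N(Z)$ are projective
over $D$, since $V$ is relatively $D$-projective and $D\cap{}^xD=1$ for all $x\notin\NNN_N(Z)$.

(c) Every non-trivial subgroup of $D$ contains $Z$, so $\cO Ni_0$ is a projective $\cO[N\times D]$-module. Hence
$\Ind(\cO N_1j\otimes_DV)$ is the sum of $\cO Ni\otimes_DV$ and a projective module. In (b) we have $\sHom_{N_1}(V',V'')=0$ for all
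$V'\in\cC_1$. By adjunction the functor is fully faithful. Its image is therefore closed under direct summands, which proves (c).
\end{proof}

\section{The inductive blockwise Navarro Alperin weight condition}\label{sec_BNAW}

Let $\cB$ be the set of extensions of $\theta$ to $I$. An element of $\cB$ is the same as a homomorphism $I\to\cE(\theta)$ that lifts the inclusion
$I\leq\Gamma$ and agrees with the marks on $L$.

\begin{lem}\label{lem_B}
The set $\cB$ has $e$ elements. They all have the same stabilizer $\Gamma_0$ in $\Gamma$, the group $\Gamma/\Gamma_0$ is cyclic, and
$\wt\theta_1\sim\wt\theta_2$ over $\Gamma_0$ for all $\wt\theta_1,\wt\theta_2\in\cB$.
\end{lem}

\begin{proof}
The cyclic group $\Hom(I/L,k^\times)$ acts regularly on $\cB$. It is generated by the restriction of the homomorphism
$\varpi\colon\Gamma\to\Aut(Z)=\mathbb F_p^\times$. So its action commutes with that of $\Gamma$, and $\Gamma$ acts on $\cB$ through this cyclic group.
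The automorphism $(\gamma,T)\mapsto(\gamma,\varpi(\gamma)T)$ of $\cE(\theta)$ fixes the marks from $L$ and $\cU$, and it multiplies an extension by
$\varpi$. This gives the last assertion.
\end{proof}

The first part of the next proof adapts the classical argument for cyclic blocks, see \cite[Chapter 11]{Lin}.

\begin{prop}\label{prop_IBr}
There is a $\Gamma$-equivariant bijection $\IBr(b)\to\cB$, $\varphi\mapsto\wt\theta_\varphi$, such that $\varphi\sim\wt\theta_\varphi$ over $\Gamma_0$.
\end{prop}

\begin{proof}
We work over $k$. Recall that, over a self-injective algebra, an injective or surjective map between non-projective indecomposable modules does not
factor through a projective module. The indecomposable $k[DE]$-modules are uniserial and are determined by their length and socle, so they are
$P$-stable. Hence
\begin{equation}\label{eq_loc}
\dim\sHom_{PE}(\Ind_{DE}^{PE}Y,\Ind_{DE}^{PE}Y')=|\ov P|\dim\sHom_{DE}(Y,Y').
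\end{equation}

No simple $k\hA$-module is projective. Otherwise its $P$-orbit would give a central idempotent of $kA$, so $k\hA$ would be semisimple. Then every object
of $\cC$ would be projective, contrary to Lemma~\ref{lem_Green}(c).

For a simple $k\hA$-module $S$ put $\wh S=A\otimes_\hA S$. By adjunction, $\sHom_A(\wh S,\wh S)$ has dimension $|P_S/D|$. Under
Lemma~\ref{lem_Green}, $\wh S$ corresponds to $\Ind_{DE}^{PE}Y_S$ for a non-projective indecomposable module $Y_S$. So \eqref{eq_loc} forces $P_S=P$.
As $\ov P$ is a $p$-group, restriction is now a bijection from the simple $kA$-modules to the simple $k\hA$-modules. If $S\not\cong S'$, then
$\sHom_A(\wh S,\wh{S'})=0$. So neither of $Y_S$ and $Y_{S'}$ embeds in the other, and their socles are different.

For a simple $k[DE]$-module $\mu$, let $V_\mu\in\cC_1$ correspond to $\Ind_{DE}^{PE}\mu$. Let $A\otimes_\hA S_\mu$ be the non-projective summand of
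$\Ind V_\mu$. If $\varphi\in\IBr(b)$ restricts to $S$, then
\[ \dim\sHom_{N_1}(V_\mu,\varphi)=\dim\sHom_\hA(S_\mu,S)=|\ov P|^{-1}\dim\sHom_A(A\otimes_\hA S_\mu,\wh S)=\dim\sHom_{DE}(\mu,Y_S). \]
This number is $1$ if $\mu$ is the socle of $Y_S$, and $0$ otherwise. For each $\mu$ it is non-zero for some $S$, namely for a simple quotient of $S_\mu$.
So we have a bijection $\varphi\leftrightarrow\mu$, characterized by the condition that $\sHom_{N_1}(V_\mu,\varphi)$ is a line.

The heads $\varphi_\mu$ of the $V_\mu$ are the simple $kN_1e_Z$-modules, and $V_\mu$ is the shortest object of $\cC_1$ with head $\varphi_\mu$. Hence
$\varphi\mapsto\varphi_\mu$ is $\Gamma$-equivariant. The action on the head gives $V_\mu\sim\varphi_\mu$.

We claim that the line $\sHom_{N_1}(V_\mu,\varphi)$ is a link between $\varphi$ and $V_\mu$. The marks from $I$ act trivially. The marks of $(u,a)\in\cU$
act by $\phi\mapsto a\phi a_Z^{-1}=t\phi$, where
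\begin{equation}\label{eq_t}
t=t(u,a)=aa_Z^{-1}\in(kNb)^{N_1}e_Z,\qquad\Br_Z(t)=e_Z .
\end{equation}
Thus $t-e_Z$ is a sum of relative traces from subgroups of $N_1$ that do not contain $Z$. The restriction of $V_\mu$ to such a subgroup is projective.
So $t\phi-\phi$ factors through a projective module, as claimed. By Lemma~\ref{lem_link}, $\varphi\sim\varphi_\mu$ over $\Gamma_\varphi$.

Finally, the $\varphi_\mu$ are the extensions of $\varphi_0$ to $N_1=CI$. They correspond to the homomorphisms $I\to\cE(\varphi_0)$ that lift the inclusion and
agree with the marks on $L=C\cap I$. The isomorphism $\cE(\varphi_0)\cong\cE(\theta)$ of Proposition~\ref{prop_nil} transports these $\Gamma$-equivariantly to
$\cB$. It also shows that corresponding extensions are related by $\sim$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for Brauer characters]
Apply Proposition~\ref{prop_IBr} to $b$ and to $b'$, and define $\varphi\mapsto\varphi'$ by $\wt\theta_\varphi=\wt\theta_{\varphi'}$. This is an
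$M\Gamma$-equivariant bijection with $\varphi\sim\varphi'$ over $\Gamma_\varphi=\Gamma_0$. Now use Theorem~\ref{thmC} and Lemma~\ref{lem_fusion}.
\end{proof}

\section{The inductive Alperin--McKay--Navarro condition}\label{sec_AMN}

As in \cite{KLN}, we study $\Irr(b)$ by Clifford theory over $\hA$. Let $\cX$ be the set of $P$-orbits on $\Irr(K\hA)$. For $x\in\cX$, let $\Psi_x$ be the
character of $N$ corresponding to $A\otimes_\hA\psi$, where $\psi\in x$. Each $\chi\in\Irr(b)$ is a constituent of exactly one $\Psi_x$, and we then say that
$\chi$ \emph{lies over} $x$. For the rescaled inner product $(\,,\,)=|\ov P|^{-1}\langle\,,\,\rangle$ we have
\[ (\Psi_x,\Psi_y)=\delta_{xy}/|x| . \]
By Lemma~\ref{lem_Green}(a), the lattice $\Lambda=\bigoplus_x\mathbb Z\Psi_x$ is spanned by the characters of the lattices in $\cC$. So it is $\Gamma$-stable.
The $\Psi_x$ are the minimal non-zero characters in $\Lambda$, so $\Gamma$ acts on $\cX$.

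For $\la\in\Irr(D)$, let $\zeta_\la$ be the generalized character of $C$ that corresponds to $\Ind_D^P(\la-1)$ under $\nu\mapsto\xi_\nu$. Put
$v_\la=\Ind_C^N\zeta_\la$. The map $\la\mapsto v_\la$ is $\Gamma$-equivariant. The function $\zeta_\la$ vanishes on $p$-regular elements, and it is a difference of
characters of relatively $D$-projective lattices. By Green's theorem on zeros of characters,
\begin{equation}\label{eq_orth}
\zeta_\la\text{ is orthogonal to the character of every $\cO C$-lattice that is projective over $Z$.}
\end{equation}
Let $\chi\in\Irr(b)$, and let $\tau=\sum_\nu\langle\Res_C\chi,\xi_\nu\rangle\nu$. Then $\langle\chi,v_\la\rangle=\langle\Res_D\tau,\la-1\rangle$. For
$1\neq u\in D$ we have $\chi(ui)=\chi(uj)=\omega(u)\tau(u)$. So the numbers $\langle\chi,v_\la\rangle$ are determined by these values, and
\begin{equation}\label{eq_val}
\chi(ui)=\omega(u)\sum_{\la\in\Irr(D)}\langle\chi,v_\la\rangle\la(u)\qquad(1\neq u\in D).
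\end{equation}
Let $\cL$ be the set of $PE$-orbits on $\Irr(D)\setminus\{1\}$. We denote an orbit by any of its members, and we put $n_\la=|P:P_\la|$. The orbit of $\la$ has
$en_\la$ elements.

\begin{prop}\label{prop_lattice}
There is a decomposition $\cX=\cY\sqcup\{x_\la\mid\la\in\cL\}$ and there are signs $\varepsilon$, $\varepsilon_y$ such that
\[ v_\la=\varepsilon\Psi_{x_\la}+\sum_{y\in\cY}\varepsilon_y\Psi_y\qquad(\la\in\cL). \]
We have $|x_\la|=n_\la$, and $|y|=1$ for $y\in\cY$. The map $\la\mapsto x_\la$ is injective and $\Gamma$-equivariant, and $\cY\cong\cB$ as $\Gamma$-sets.
\end{prop}

\begin{proof}
Let $\Lambda_1$ be spanned by the characters of the lattices in $\cC_1$, and let $v'_\la=\Ind_C^{N_1}\zeta_\la$. By Lemma~\ref{lem_Green}(a), $\Lambda_1$ has an
orthogonal basis consisting of the $e$ characters $\Psi'_\mu=\Ind_{DE}^{PE}\mu$ with $\mu\in\Irr(E)$, of norm $1$, and the characters $\Psi'_\la=\Ind_D^{PE}\la$ with
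$\la\in\cL$, of norm $1/n_\la$. We have $v'_\la=\Psi'_\la-\sum_\mu\Psi'_\mu$. The $v'_\la$ and the projective characters span $\QQ\Lambda_1$.

By Lemma~\ref{lem_Green}(c), $\Ind\Lambda_1$ and $\Lambda$ agree modulo projective characters of $N$. Each block component of $v_\la$ vanishes on $p$-regular elements,
so $v_\la\in\Lambda$. Write $v_\la=\sum_xc_{x\la}\Psi_x$. By Lemma~\ref{lem_Green}(b) and \eqref{eq_orth}, $(\Ind\Psi',v_\la)=(\Psi',v'_\la)$ for all
$\Psi'\in\Lambda_1$. We obtain the following facts.
\begin{enumerate}
\item[(1)] $(v_\la,v_{\la'})=e+\delta_{\la\la'}/n_\la$ for $\la,\la'\in\cL$.
\item[(2)] $c_{x\la}/|x|=(\Psi_x,v_\la)$ lies in $\frac1{n_\la}\mathbb Z$.
\item[(3)] The projective indecomposable characters of $b$ and the $v_\la$ with $\la\in\cL$ form a basis of $\QQ\Lambda$. So the permutation character of $\Gamma$ on
$\cX$ is that on $\cB\sqcup\cL$, by Proposition~\ref{prop_IBr}. In particular $|\cX|=e+|\cL|$.
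\item[(4)] Every $\Psi_x$ occurs in some $v_\la$.
\end{enumerate}
To see (4), let $z$ generate $Z$. Since $z\in\Z(P)$, Brauer's theorem on major subsections \cite{Bra} says that every $\chi\in\Irr(b)$ has a non-zero generalized
decomposition number at $(z,e_Z)$. As $\IBr(e_Z)=\{\varphi_0\}$, we get $\chi(zi)\neq0$ from \eqref{eq_dec}. Now apply \eqref{eq_val}.

We adapt the usual argument for exceptional characters. Let $\la_0\in\cL$ have order $p$, so that $n_{\la_0}=1$. By (2), a non-zero term of $v_{\la_0}$ at $x$ contributes
at least $|x|$ to the norm $e+1\leq p$. There are at least two terms, because $v_{\la_0}(1)=0$. So only orbits with $|x|=1$ occur in $v_{\la_0}$.

Suppose that $|\cL|=1$. By (1), (3) and (4), all $e+1$ elements of $\cX$ occur in $v_{\la_0}$ with coefficient $\pm1$. By (3) and Lemma~\ref{lem_B}, $\Gamma$ acts on $\cX$
through a cyclic group and has a fixed point. We take it as $x_{\la_0}$.

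Suppose that $|\cL|\geq2$. For $\la\neq\la_0$, the vector $w_\la=v_\la-v_{\la_0}$ has norm $1+1/n_\la$, and $(w_\la,v_{\la_0})=-1$. So it has a term $\pm\Psi_y$ with $|y|=1$,
and the remaining terms have total norm $1/n_\la$. By (2), each remaining term $c\Psi_x$ has norm $c^2/|x|\geq|c|/n_\la$. Hence there is just one, with $c=\pm1$ and
$|x|=n_\la$. The two signs are opposite, because $w_\la(1)=0$.

For $\la\neq\la'$ we have $(w_\la,w_{\la'})=1$. So the two vectors share exactly one term, at an orbit of length one and with the same sign. The shared term is the same for
all pairs, since otherwise some $w_\la$ would have two terms of equal sign. Thus there are a sign $\varepsilon$ and distinct orbits $x_\la$ with $|x_\la|=n_\la$ such that
$w_\la=\varepsilon(\Psi_{x_\la}-\Psi_{x_{\la_0}})$. So $v_\la=\varepsilon\Psi_{x_\la}+v$, where $v$ does not depend on $\la$.

From $(w_\la,v_{\la_0})=-1$ we see that $(v,\Psi_{x_\la})$ is an integer $\alpha$ independent of $\la$. Let $\cY$ consist of the $e$ remaining orbits. By (4) they all occur in
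$v$, hence in $v_{\la_0}$, and so they have length one. Therefore
\[ e+1=(\alpha+\varepsilon)^2+\alpha^2\sum_{\la\neq\la_0}n_\la+\sum_{y\in\cY}c_{y\la_0}^2 , \]
where the last sum is at least $e$. Either $\alpha=0$, or $\alpha=-\varepsilon$, $|\cL|=2$ and both $n_\la$ are $1$. In the second case we interchange the two $x_\la$ and replace
$\varepsilon$ by $-\varepsilon$, which leads to the first case. The formula for $v_\la$ follows. Moreover $x_\la$ is the only orbit that occurs in $v_\la$ and in no other
$v_{\la'}$, so $\la\mapsto x_\la$ is equivariant.

In both cases (3) shows that $\cY$ and $\cB$ have the same permutation character. As $\Gamma$ acts on $\cB$ through a cyclic group, they are isomorphic $\Gamma$-sets.
\end{proof}

Let $\cL_0=\{\la\in\cL\mid n_\la=1\}$, and let $\cX_0=\cY\sqcup\{x_\la\mid\la\in\cL_0\}$ be the set of orbits of length one.

\begin{prop}\label{prop_Irr0}
The map that sends $\chi$ to $(x,\kappa(\chi))$, where $\chi$ lies over $x$, is a $\Gamma$-equivariant bijection
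\[ \Irr_0(b)\longrightarrow\cX_0\times\Lin(\ov P). \]
Modulo $p$ we have $\chi(i)\equiv\pm1$ if $x\in\cY$, and $\chi(i)\equiv\pm e$ otherwise.
\end{prop}

\begin{proof}
Let $\chi$ lie over $x$, let $\psi\in x$, and put $m=\langle\chi,\Psi_x\rangle$. Then $m$ is a power of $p$, and $\chi(i)=m|x|\psi(1)$. By Lemma~\ref{lem_deg}, height zero requires
$m=|x|=1$.

Let $x=\{\psi\}\in\cX_0$. Then $\chi(zi)=m\psi(z)$ and $\langle\chi,v_\la\rangle=mc_{x\la}$. So \eqref{eq_val} gives
\[ \psi(1)\equiv\psi(z)\equiv\omega(1)\sum_{1\neq\la\in\Irr(D)}c_{x\la}\pmod\fp . \]
The sum is $\pm(|D|-1)$ if $x\in\cY$, and $\pm e$ otherwise. In particular $p\nmid\psi(1)$. The obstruction to extending $\psi$ to $KA$ lies in $H^2(\ov P,K^\times)$ and is annihilated
by $\psi(1)$, so it vanishes. Thus $\psi$ has exactly $|\Lin(\ov P)|$ extensions, and these are the height zero characters over $x$.

Let $\chi$ be one of them. The character $\kappa(\chi)$ is $I$-invariant, so it is trivial on $D=[P,E]$. Every $\eta\in\Lin(\ov P)$ is $\cF$-stable. The characters $\chi*\eta$ and $\chi$
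agree on $p$-regular elements and, by \eqref{eq_dec}, on the elements $ui$ with $u\in D$. So they have the same inner products with the basis in (3) above, and $\chi*\eta$ lies over $x$.
By \eqref{eq_kappa}, $\kappa$ maps the height zero characters over $x$ onto $\Lin(\ov P)$, and hence bijectively.
\end{proof}

It remains to determine the Clifford theory modulo $p$.

\begin{prop}\label{prop_mod}
Let $\chi\in\Irr_0(b)$ lie over $x$.
\begin{enumerate}
\item[(a)] If $x\in\cY$, then $\Gamma_\chi\leq\Gamma_0$, and $\chi\sim\wt\theta$ over $\Gamma_\chi$ for every $\wt\theta\in\cB$.
\item[(b)] If $x=x_\la$, then $\chi\sim\theta$ over $\Delta=\Gamma_\chi\cap\Gamma_\la$, where $\Gamma_\la$ is the stabilizer of the character $\la$ of $D$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The inclusion follows from $\cY\cong\cB$. The generalized character
\[ \Phi=\varepsilon_x\Psi_x-\varepsilon\sum_{\la\in\cL}n_\la\Psi_{x_\la} \]
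is orthogonal to all $v_\la$. So it is a rational combination of projective indecomposable characters, and therefore an integral one. Since $\langle\chi,\Phi\rangle=\pm1$, the
decomposition numbers $d_{\chi\varphi}$ have greatest common divisor $1$. Every $\varphi\in\IBr(b)$ satisfies $\varphi\sim\wt\theta$ over $\Gamma_0$, by Proposition~\ref{prop_IBr} and
Lemma~\ref{lem_B}. So Lemma~\ref{lem_link}(b) gives links of dimension $d_{\chi\varphi}$ between $\chi$ and $\wt\theta$, and Lemma~\ref{lem_link}(a) applies.

(b) We have $I\cap\Delta=L$. By Proposition~\ref{prop_nil} it suffices to prove $\chi\sim\varphi_0$. Let $\cT$ be the subalgebra of $(kNb)^Ce_Z$ generated by the elements $t(u,a)$ from
\eqref{eq_t}. It is $\Delta$-stable. The map $\Br_Z$ defines a one-dimensional $\cT$-module $k$ on which every $t(u,a)$ acts as $1$.

Let $V$ be an $\cE(\chi)$-stable lattice affording $\chi$. For $\nu\in\Irr(P)$, let $V_\nu$ be the intersection of $V$ with the $\xi_\nu$-isotypic component of $\Res_C(K\otimes V)$. Then
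$\ov V_\nu=V_\nu/\fp V_\nu$ is a module for $kC\otimes\cT$. Let $m_\nu$ be the multiplicity of $\varphi_0\otimes k$ as a composition factor of $\ov V_\nu$. It is constant on $\Delta$-orbits.

For a $\Delta$-orbit $O\subseteq\Irr(P)$, let $Y$ be the sum of the socle layers of the $kC\otimes\cT$-module $\bigoplus_{\nu\in O}\ov V_\nu$. The marks of $(u,a)$ act on
$\Hom_{kC\otimes\cT}(\varphi_0\otimes k,Y)$ by $\phi\mapsto a\phi a_Z^{-1}=t(u,a)\phi=\phi$. The marks from $L$ act trivially as well. So this space is a link between $\chi$ and $\varphi_0$, of
dimension $\sum_{\nu\in O}m_\nu$.

To compute the $m_\nu$, choose a primitive idempotent of $\cT$ that does not annihilate $k$, and lift it to an idempotent $y\in(\cO Nb)^Ce_Z$. Then $m_\nu$ is the multiplicity of $\varphi_0$ in
$y\ov V_\nu$. So $m_\nu=\nu(1)\langle yV,\xi_\nu\rangle$, where we identify the $\cO C$-lattice $yV$ with its character. Since $\Br_Z(y)=e_Z$, the lattice $(e_Z-y)V$ is projective over $Z$. By
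\eqref{eq_orth},
\[ \langle yV,\zeta_\la\rangle=\langle\chi,v_\la\rangle=\pm1 . \]
The integers $c_\nu=\langle\nu,\Ind_D^P(\la-1)\rangle$ are constant on $\Delta$-orbits, and we have shown that
\[ \sum_{\nu\in\Irr(P)}\frac{|P|}{\nu(1)}\,c_\nu m_\nu=\pm|P| . \]
So $|P|$ is an integral combination of dimensions of links, and Lemma~\ref{lem_link}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for ordinary characters]
By Propositions~\ref{prop_lattice} and~\ref{prop_Irr0}, both $\Irr_0(b)$ and $\Irr_0(b')$ are isomorphic as $\Gamma$-sets to
\[ (\cB\sqcup\cL_0)\times\Lin(\ov P), \]
where the second coordinate is $\kappa$. Let $\chi\mapsto\chi'$ be the resulting bijection. It is $M\Gamma$-equivariant, so $\QQ_p(\chi)=\QQ_p(\chi')$. By construction
$\kappa(\chi)=\kappa(\chi')$.

If the first coordinate lies in $\cB$, then $\chi\sim\chi'$ over $\Gamma_\chi$ by Proposition~\ref{prop_mod}(a). If it is the orbit of $\la$, then $\chi\sim\chi'$ over
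$\Delta=\Gamma_\chi\cap\Gamma_\la$ by Proposition~\ref{prop_mod}(b). Here $\Gamma_\chi=I\Delta$, and the isomorphism preserves the marks from $I\cap\Delta=L$. So it extends to $\Gamma_\chi$ by
matching the marks from $I$.

Theorem~\ref{thmC} now gives the relation $\geq_b$ and the equality of Schur indices. Finally $\chi(i)\equiv\pm\chi'(i')\pmod p$ by Proposition~\ref{prop_Irr0}, and the congruence for the degrees
follows from Lemma~\ref{lem_deg}.
\end{proof}

We conclude with the inductive conditions for simple groups. Such a condition holds for a block if its requirements are met for the characters in all conjugates of that block under automorphisms
and $\cH$.

\begin{proof}[Proof of Theorem \ref{thmB}]
For the inductive BNAW condition, apply Theorem~\ref{thmA} to the universal $p'$-covering group $N$ of $S$ and to $G=N\rtimes\Aut(N)$. Do this for one block in each orbit of $\Aut(N)\times\cH$,
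and transport the bijection to the other blocks.

Let $U$ be the universal covering group of $S$, and let $B$ be a block of $U$ with defect group $P$ and cyclic hyperfocal subgroup. The inductive AMN condition \cite{Chen}, with $\NNN_U(P)$ as the
local subgroup, asks for an equivariant bijection on $\Irr_0(B)$ that preserves central characters. For each $\chi$, the relation $\geq_b$ has to hold for the corresponding character of
$U/(\Z(U)\cap\ker\chi)$.

Let $Z_0\leq\Z(U)$ be such that $B$ dominates a block $\ov B$ of $U/Z_0$. This block is unique, and it has defect group $PZ_0/Z_0$ and fusion system $\cF/(P\cap Z_0)$. So its hyperfocal subgroup is
cyclic. Inflation preserves heights and is compatible with the Brauer correspondence. Apply Theorem~\ref{thmA} to $\ov B$, with $N=U/Z_0$ and $G=N\rtimes\Aut(U)_{P,Z_0}$. By
Definition~\ref{def_geb}(ii), the bijection preserves central characters. So it restricts to the characters with $\Z(U)\cap\ker\chi=Z_0$. We do this for one triple $(B,P,Z_0)$ in each orbit of
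$\Aut(U)\times\cH$ and transport the result. The union of these bijections has the required properties.

Forgetting $\cH$ gives the inductive AM and BAW conditions, in their formulation by character triples \cite{SpSurvey}.

Finally, suppose that $S$ has cyclic Sylow $p$-subgroups. Then every defect group $P$ of a block of a covering group of $S$ is cyclic modulo the centre of that group, and hence abelian. If $E$ is the
inertial quotient, the hyperfocal subgroup is $[P,E]\cong P/\Cent_P(E)$, which is cyclic. So the above applies to all blocks.
\end{proof}

\end{document}
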